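\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Arbitrary bifurcation diagrams in convex domains]{Arbitrary bifurcation diagrams for semilinear elliptic problems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of positive solutions of
\[
\begin{cases}
-\Delta u=\lambda f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $f$ is smooth and nonnegative and $\Omega\subset\re^N$ is smooth and uniformly convex. In an interval or a ball, a solution $(\lambda,u)$ is determined by the norm of $u$, so the solution set contains no closed curve. We show that this picture fails in convex domains of every dimension $N\ge2$. Any finite family of disjoint smooth closed curves in the $(\lambda,\|u\|_\infty)$-plane is the diagram of a union of connected components of some solution set, up to the choice of origin and units and an arbitrarily small error. The function $f$ can be taken increasing and almost linear. It can also be taken with two consecutive positive zeros, between which all these components lie.
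\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $\Omega$ be a smooth bounded domain of $\re^N$ and let $f$ be smooth and nonnegative on $[0,+\infty)$. Our subject is the Dirichlet problem
\begin{equation}\tag{$P_\lambda$}\label{P}
\begin{cases}
-\Delta u=\lambda f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
together with its set of positive solutions
\[
\mathcal S=\{(\lambda,u)\in(0,+\infty)\times L^\infty(\Omega):\ u>0\text{ solves \eqref{P}}\}.
\]
The image of $\mathcal S$ under $(\lambda,u)\mapsto(\lambda,\|u\|_\infty)$ is the bifurcation diagram. If $0<\alpha<\beta$ are consecutive zeros of $f$, we write $\mathcal S_{\alpha\beta}$ for the part of $\mathcal S$ where $\alpha<\|u\|_\infty<\beta$.

Since the work of Rabinowitz \cite{Rab}, topological methods have been used to find continua in $\mathcal S$. The survey of Lions \cite{Lions} collects the resulting diagrams. Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio \cite{CMM} set out to describe $\mathcal S$ for a general nonnegative $f$ with zeros. For smooth $f$, their Theorem~1.1 gives an unbounded $\subset$-shaped continuum $\Sigma\subset\mathcal S_{\alpha\beta}$. It projects onto the whole interval $[\lambda_{\alpha\beta},+\infty)$ of parameters for which $\mathcal S_{\alpha\beta}$ has a solution, and it contains at least two solutions for each $\lambda>\lambda_{\alpha\beta}$. Results of this kind describe a part of $\mathcal S$. To obtain a global picture one must know what else $\mathcal S$ can contain.

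In an interval or a ball there is a strong restriction. Positive solutions are radial \cite{GNN}, so uniqueness for the initial value problem and scaling show that each value of $\|u\|_\infty$ is attained by at most one element of $\mathcal S$. The diagram is then a graph over the axis of the norms. In particular there is no \emph{isola}, by which we mean a connected component of $\mathcal S$ homeomorphic to a circle. Holzmann and Kielh\"ofer \cite{HK} showed that the norm still parametrizes the branches of positive solutions in planar domains that are symmetric and convex with respect to two orthogonal axes. On the other hand, Dancer \cite{Dancer} obtained many additional solutions in dumbbell-shaped domains.

This leaves the convex domains, which are commonly expected to behave like balls. For $f(u)=u^p$, Dancer conjectured in \cite{Dancer} that the positive solution is unique in a convex domain, and this has recently been proved in the plane \cite{BCDT,CLPZZ}. For other nonlinearities the level sets of a solution need not be convex \cite{HNS,Zhang}, but those examples do not exclude that the solution set has the same structure as in a ball. We know of no earlier example of an isola for \eqref{P} in a convex domain.

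We prove here that isolas do occur, already in the plane, and that their number, shape and relative position can be prescribed. Throughout the paper we fix
\begin{itemize}
\item a finite union $\Gamma\subset\re^2$ of pairwise disjoint smooth simple closed curves;
\item a precision $\eta\in(0,1)$.
\end{itemize}

\begin{theorem}\label{T1}
Let $N\ge2$. There exist a smooth, bounded, uniformly convex domain $\Omega\subset\re^N$, a function $f\in\mathcal C^\infty(\re)$ with $f(0)=0$ and $|f'-1|<\eta$, and a set $\mathcal K\subset\mathcal S$ such that:
\begin{enumerate}[i)]
\item $\mathcal K$ is compact and open in $\mathcal S$.
\item There are a homeomorphism $\Gamma\ni(s,t)\mapsto(\lambda,u)\in\mathcal K$ and constants $\lambda_0,M_0\in\re$ and $\delta_1,\delta_2>0$ for which
\[
\left|\frac{\lambda-\lambda_0}{\delta_1}-s\right|+\left|\frac{\|u\|_\infty-M_0}{\delta_2}-t\right|<\eta,\qquad\forall(s,t)\in\Gamma.
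\]
\end{enumerate}
The domain is invariant under the orthogonal maps that fix the first coordinate axis.
\end{theorem}

Thus each curve of $\Gamma$ corresponds to an isola. When $N=2$ the domain has one axis of symmetry. Hence the second symmetry assumed in \cite{HK} cannot be replaced by uniform convexity.

The same phenomenon takes place between two zeros of the nonlinearity.

\begin{theorem}\label{T2}
Let $N\ge2$. There exist a smooth, bounded, uniformly convex domain $\Omega\subset\re^N$, a smooth function $f\ge0$ on $[0,+\infty)$ with consecutive zeros $0<\alpha<\beta$, and a set $\mathcal K\subset\mathcal S_{\alpha\beta}$ satisfying {\rm i)} and {\rm ii)} of Theorem~\ref{T1}. In particular, for every $k\in\mathbb N$ one can choose $\Omega$ and $f$ so that:
\begin{enumerate}[i)]
\item $\mathcal S_{\alpha\beta}$ contains $k$ isolas, all disjoint from the continuum $\Sigma$ of \cite{CMM}.
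\item At least $2k$ elements of $\mathcal S_{\alpha\beta}$ have the same norm.
\end{enumerate}
\end{theorem}

Let us explain the mechanism. If $\Omega$ is long and $f$ is almost linear, the solutions that we construct are close to products $v(x)\varphi(y)$. Here $\varphi$ is the first eigenfunction of the cross-section and
\begin{equation}\label{ODE}
-v''=(\mu+H(x))v+g(v)\quad\text{in }(a_-,a_+),\qquad v(a_\pm)=0.
\end{equation}
The function $H$ measures the width of $\Omega$, so it must be concave, while $g$ is at our disposal. We choose $g$ so that $v$ is a staircase with $n$ steep steps on each side of its maximum. The positions of the steps obey a finite dimensional system, which we tune to have a degenerate solution. Near that solution, the solution set is the zero set of one function of two variables. Bending the boundary near one step adds to this function a concave function of one linear form. These contributions enter with alternating signs, and this is enough to produce any polynomial.

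Several ingredients come from earlier work. Long convex domains are used in \cite{HNS,Zhang}, and the reduction of the Dirichlet Laplacian in a narrow domain is in the spirit of \cite{FS}. Transition layers in heterogeneous media go back at least to \cite{AMP}. The idea of prescribing a finite dimensional reduction comes from the realization theorems for parabolic equations in \cite{Pol,DP}, where one varies an $x$-dependent nonlinearity or a domain that is not required to be convex. The proofs below use only standard facts on elliptic and ordinary differential equations.

The paper is arranged in three further sections. In Section~\ref{S2} we obtain $\Gamma$ in the finite dimensional system. In Section~\ref{S3} we transfer it to \eqref{ODE}. In Section~\ref{S4} we pass to \eqref{P}, prove Theorems~\ref{T1} and~\ref{T2}, and state a question that remains open.

\section{Behavior of a finite chain of steps}\label{S2}

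We shall move the curve $\Gamma$ through several approximations. The following notions are stable under all of them.

\begin{definition}
Let $\mathcal G$ be a $\mathcal C^1$ map from an open subset of a Banach space into a Banach space.
\begin{enumerate}
\item A \emph{regular curve} of $\mathcal G$ is a finite union $Z\subset\mathcal G^{-1}(0)$ of disjoint embedded $\mathcal C^1$ circles, along which $D\mathcal G$ is onto and has a one-dimensional kernel.
\item Let $A_1,A_2$ be continuous real functions on $Z$. We say that $(Z,A_1,A_2)$ \emph{draws} $\Gamma$ if there are a homeomorphism $\iota:\Gamma\to Z$ and increasing affine functions $T_1,T_2:\re\to\re$ such that
\[
|T_1A_1(\iota(s,t))-s|+|T_2A_2(\iota(s,t))-t|<\eta,\qquad\forall(s,t)\in\Gamma.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lpers}
A regular curve $Z$ of $\mathcal G$ is open in $\mathcal G^{-1}(0)$. Assume that $\mathcal G_k\to\mathcal G$ and $D\mathcal G_k\to D\mathcal G$ uniformly near $Z$. Then, for large $k$, the map $\mathcal G_k$ has a regular curve $Z_k$, and there are homeomorphisms $Z\to Z_k$ that converge uniformly to the identity.
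\end{lemma}

\begin{proof}
This is the usual stability of transversal zero sets. The first assertion is the implicit function theorem. For the second, take a $\mathcal C^1$ retraction $\Pi$ of a neighborhood of $Z$ onto $Z$. One is obtained from a bounded linear map that embeds $Z$ in some $\re^m$ and a tubular neighborhood of the image. The differential of $(\mathcal G,\Pi)$ is invertible at each $z\in Z$. By compactness, the inverse function theorem applies to $(\mathcal G_k,\Pi)$ with constants independent of $z$ and of large $k$. It gives a unique solution of $\mathcal G_k=0$, $\Pi=z$ near $z$. This solution is of class $\mathcal C^1$ in $z$ and tends to $z$ uniformly.
\end{proof}

\begin{remark}\label{Rpers}
Suppose in addition that $(Z,A_1,A_2)$ draws $\Gamma$, and that $A_{i,k}(z_k)\to A_i(z)$ along any sequence $Z_k\ni z_k\to z$. Then $(Z_k,A_{1,k},A_{2,k})$ draws $\Gamma$ for large $k$, because the inequality in the definition is strict. We use Lemma~\ref{Lpers} in this form without further comment.
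\end{remark}

The data of our finite dimensional system are numbers $h_j,\kappa_j>0$ and $w_j\in\re$ for $1\le j\le n$, two points $a_-<a_+$, and a concave function $H$. Given $\mu$, $x_1^-$ and $x_1^+$, we put $Q_0^\pm=0$ and define, for $1\le j\le n$,
\begin{equation}\label{chain}
Q_j^\pm=Q_{j-1}^\pm+h_j\bigl(\mu+H(x_j^\pm)\bigr),\qquad
x_{j+1}^\pm=x_j^\pm\pm\frac{\kappa_j}{\sqrt{Q_j^\pm+w_j}}.
\end{equation}
On the open set where all the numbers $Q_j^\pm+w_j$ are positive, let
\[
\mathcal D(\mu,x_1^-,x_1^+)=(x_{n+1}^--a_-,\ x_{n+1}^+-a_+).
\]

We begin by constructing a zero of $\mathcal D$ at which the differential of the second component vanishes.

\begin{lemma}\label{Lbase}
Let $n\ge5$ be odd. There are numbers $h_j,\kappa_j,w_j,a_\pm$ as above and affine functions $\ell_1,\dots,\ell_n$, with $\ell_1(x)=x$, such that:
\begin{enumerate}[i)]
\item For $H=\min_j\ell_j$ one has $\mathcal D(0,-1,1)=0$. Let $\bar x_j^\pm$ be the corresponding points. For $j\le n$, the minimum is attained only by $\ell_j$ at $\bar x_j^+$, and only by $\ell_1$ at $\bar x_j^-$.
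\item In the recursion \eqref{chain} with the sign $+$, replace $H(x_j^+)$ by $\ell_j(x_j^+)+e_j$. Linearize at the above solution and at $e=0$, and denote by $s$, $\xi_j$ and $e_j$ the variations of $\mu$, $x_j^+$ and $e_j$. Then
\begin{equation}\label{lin1}
\xi_{n+1}=-\sum_{j=1}^n m_je_j,\qquad\text{where }m_j=(-1)^{j+1}h_j.
\end{equation}
Moreover, when all the $e_j$ vanish,
\begin{equation}\label{lin2}
\xi_j=(-1)^{j+1}(\xi_1+\rho_js),\qquad1\le j\le n,
\end{equation}
with constants satisfying $\rho_2>\rho_3>\dots>\rho_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take
\begin{gather*}
h_1=n+1,\qquad h_2=2(n+2),\qquad h_j=2j\quad(3\le j\le n),\\
c_1=\frac2{n+1},\qquad c_j=2\quad(2\le j\le n-1),\qquad c_n=1.
\end{gather*}
The remaining data are defined by induction, starting from $\bar x_1^\pm=\pm1$. Suppose that $\bar x_i^\pm$ and $\ell_i$ are known for $i\le j$, and set
\[
\bar Q_j^+=\sum_{i\le j}h_i\ell_i(\bar x_i^+),\qquad \bar Q_j^-=\sum_{i\le j}h_i\bar x_i^-.
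\]
Choose $w_j$ so large that $\bar Q_j^\pm+w_j>0$, and let $\kappa_j=2c_j(\bar Q_j^++w_j)^{3/2}$. The second formula in \eqref{chain} then defines $\bar x_{j+1}^\pm$. If $j<n$, let $\ell_{j+1}$ have slope $1/(j+1)$ and agree with $\ell_j$ at the midpoint of $[\bar x_j^+,\bar x_{j+1}^+]$. Finally, put $a_\pm=\bar x_{n+1}^\pm$. The slopes decrease and the crossing points increase, so i) holds.

Let $p_j$ be the variation of $Q_j^+$. By the choice of $\kappa_j$, the linearized recursion is
\begin{equation}\label{linrec}
p_0=0,\qquad p_j=p_{j-1}+h_j\Bigl(s+\frac{\xi_j}{j}+e_j\Bigr),\qquad\xi_{j+1}=\xi_j-c_jp_j.
\end{equation}
For $s=0$ and $e=0$, direct substitution shows that it has the solution $(\xi,p)=(z,\pi)$ given by
\begin{gather*}
z_j=(-1)^{j+1}\quad(1\le j\le n),\qquad z_{n+1}=0,\\
\pi_0=0,\qquad\pi_1=n+1,\qquad\pi_j=(-1)^{j+1}\quad(2\le j\le n).
\end{gather*}
For an arbitrary solution of \eqref{linrec}, consider the Wronskian
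\[
\omega_j=z_jp_j-\xi_j\pi_j=z_{j+1}p_j-\xi_{j+1}\pi_j,\qquad\omega_0=0.
\]
It satisfies $\omega_j-\omega_{j-1}=h_jz_j(s+e_j)=m_j(s+e_j)$. The partial sums $S_j=m_1+\dots+m_j$ are
\[
S_1=n+1,\qquad S_j=-j-n-1\quad(j\text{ even}),\qquad S_j=j-n\quad(j\ge3\text{ odd}).
\]
In particular $S_n=0$. Since $\omega_n=-\xi_{n+1}$, this proves \eqref{lin1}.

Now let $e=0$, so that $\omega_j=S_js$. For $j<n$ we have $z_jz_{j+1}=-1$, and therefore
\[
\frac{\xi_{j+1}}{z_{j+1}}-\frac{\xi_j}{z_j}=\xi_jz_{j+1}-\xi_{j+1}z_j=c_j\omega_j=c_jS_js.
\]
Hence \eqref{lin2} holds with $\rho_1=0$ and $\rho_{j+1}=\rho_j+c_jS_j$. It remains to note that $S_j<0$ for $2\le j\le n-1$.
\end{proof}

The next lemma is the reason why the concavity of $H$ is not an obstacle.

\begin{lemma}\label{Lridge}
Regard $\xi_2,\dots,\xi_n$ in \eqref{lin2} as linear forms in the two variables $(\xi_1,s)$. Let $\mathcal R$ be a polynomial of degree at most $n-2$ in these variables, and let $U\subset\re^2$ be bounded. Then there are smooth, concave, Lipschitz functions $\chi_2,\dots,\chi_n:\re\to\re$ such that
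\[
\sum_{j=2}^nm_j\chi_j(\xi_j)=\mathcal R\quad\text{in }U.
\]
\end{lemma}

\begin{proof}
The $n-1$ numbers $\rho_2,\dots,\rho_n$ are distinct. By the Vandermonde determinant, for each $k\le n-2$ the powers $\xi_2^k,\dots,\xi_n^k$ span the homogeneous polynomials of degree $k$. Thus $\mathcal R=\sum_jm_j\chi_j^0(\xi_j)$ for some polynomials $\chi_j^0$ of one variable.

Let $\gamma_j=\prod_{i\ne j}(\rho_j-\rho_i)^{-1}$, where $2\le i,j\le n$. Lagrange interpolation gives $\sum_j\gamma_j\rho_j^k=0$ for $k\le n-3$, and hence for $k=0,1,2$. It follows that $\sum_j\gamma_j\xi_j^2=0$. The sign of $\gamma_j$ is $(-1)^j$. Therefore the numbers $k_j=-\gamma_j/m_j$ are all positive, and
\[
\sum_{j=2}^nm_jk_j\xi_j^2=0.
\]
We may consequently replace $\chi_j^0(r)$ by $\chi_j^0(r)-Lk_jr^2$ without changing the sum. For $L$ large, these polynomials are concave on a compact interval whose interior contains the closures of all the sets $\xi_j(U)$. Cutting off their second derivatives away from those sets gives the functions $\chi_j$.
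\end{proof}

\begin{proposition}\label{Pchain}
There are data, with $H$ smooth and concave on $\re$, for which $\mathcal D$ has a regular curve $Z$ such that $\bigl(Z,\mu,(x_1^+-x_1^-)^2\bigr)$ draws $\Gamma$. Moreover, $x_1^-<0<x_1^+$ on $Z$.
\end{proposition}

\begin{proof}
The set $\Gamma$ is a regular curve of any smooth function that equals a signed distance near each of its components. Approximating such a function in $\mathcal C^1$, we find a polynomial $\mathcal P(s,t)$ with a regular curve $\Gamma'$ such that $(\Gamma',s,t)$ draws $\Gamma$. Fix an open disk $U\supset\Gamma'$ and an odd integer $n\ge\max\{5,\deg\mathcal P+2\}$, and take the data of Lemma~\ref{Lbase}.

{\bf First step.} We solve the first equation. Near the points $\bar x_j^-$ we have $H(x)=x$, so differentiation of \eqref{chain} gives $\partial x_{n+1}^-/\partial x_1^-\ge1$. Near $(\mu,x_1^-)=(0,-1)$, the equation $x_{n+1}^-=a_-$ is therefore equivalent to $x_1^-=X(\mu)$, with $X$ smooth and $X(0)=-1$. We write
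\[
x_1^+=X(\mu)+2+\theta .
\]
Let $E(\mu,\theta,e)$ be the value of $x_{n+1}^+-a_+$ in the recursion of Lemma~\ref{Lbase}~ii). This function is smooth near the origin. By \eqref{lin1}, its differential at the origin is $-\sum_jm_je_j$. Let $q(\mu,\theta)$ be the quadratic part of the Taylor expansion of $E(\mu,\theta,0)$.

{\bf Second step.} We perturb $H$. Put $\xi_1=t+X'(0)s$, so that the $\xi_j$ in \eqref{lin2} become linear forms in $(s,t)$. Lemma~\ref{Lridge} provides smooth, concave, Lipschitz functions with
\begin{equation}\label{target}
\sum_{j=2}^nm_j\chi_j(\xi_j(s,t))=q(s,t)-\mathcal P(s,t)\quad\text{in }U.
\end{equation}
With $\chi_1=0$ and $\sigma>0$, define the concave function
\[
H_\sigma(x)=\min_{1\le j\le n}\Bigl\{\ell_j(x)+\sigma^2\chi_j\Bigl(\frac{x-\bar x_j^+}{\sigma}\Bigr)\Bigr\}.
\]
As $\sigma\to0$, the $j$-th term tends to $\ell_j$ locally uniformly. Hence, in fixed neighborhoods of the points $\bar x_j^\pm$, $j\le n$, the minimum is attained by the same indices as in Lemma~\ref{Lbase}~i). In particular, the function $X$ does not change.

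We now take $H=H_\sigma$, $\mu=\sigma s$ and $\theta=\sigma t$, with $(s,t)\in U$. The recursion with the sign $+$ is that of Lemma~\ref{Lbase}~ii), with
\[
e_j=\sigma^2\chi_j\bigl((x_j^+-\bar x_j^+)/\sigma\bigr).
\]
The point $x_j^+$ is a fixed smooth function of $(\mu,\theta,e_1,\dots,e_{j-1})$. By induction on $j$, it follows that $(x_j^+-\bar x_j^+)/\sigma\to\xi_j(s,t)$ in $\mathcal C^1(U)$. Taylor's formula for $E$ and \eqref{target} then give
\[
\sigma^{-2}(x_{n+1}^+-a_+)\longrightarrow q-\sum_{j=2}^nm_j\chi_j(\xi_j)=\mathcal P\quad\text{in }\mathcal C^1(U).
\]

{\bf Third step.} By Lemma~\ref{Lpers}, for small $\sigma$ the left-hand side has a regular curve close to $\Gamma'$. Together with $x_1^-=X(\mu)$, it defines a regular curve of $\mathcal D$. Along it $x_1^\pm$ is close to $\pm1$, and
\[
\frac\mu\sigma=s,\qquad\frac{(x_1^+-x_1^-)^2-4}{4\sigma}=t+\frac{\sigma t^2}4.
\]
So this curve draws $\Gamma$ if $\sigma$ is small enough. Fix such a $\sigma$. The function $H_\sigma$ is smooth near every point where it is evaluated. Mollifying it preserves concavity and changes $\mathcal D$ arbitrarily little in $\mathcal C^1$. Another application of Lemma~\ref{Lpers} completes the proof.
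\end{proof}

\section{Behavior of the solutions of the one-dimensional problem}\label{S3}

Suppose that $a_-<0<a_+$. To the equation in \eqref{ODE} we associate the shooting map
\[
\mathcal T\bigl(\mu,v(0),v'(0)\bigr)=\bigl(v(a_-),v(a_+)\bigr).
\]
It is defined on the open set of data whose solution exists on $[a_-,a_+]$. We identify its zeros with the solutions $(\mu,v)$ of \eqref{ODE}.

\begin{proposition}\label{PODE}
There are an interval $I=(a_-,a_+)$ containing $0$, a smooth concave function $H$, and a polynomial $g$ with $g(0)=0$, with the following property. The map $\mathcal T$ has a regular curve $Z$, formed by solutions that are positive in $I$, and $(Z,\mu,\|v\|_\infty)$ draws $\Gamma$.
\end{proposition}

\begin{proof}
We take the data of Proposition~\ref{Pchain} and denote its regular curve by $Z_*$. For small $\tau>0$ we consider
\begin{equation}\label{ODEtau}
-v''=\tau(\mu+H(x))v-\tau W'(v),
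\end{equation}
where $W$ is to be chosen. This has the form \eqref{ODE} after renaming $\tau\mu$ and $\tau H$. Where $v'\neq0$, we can use $v$ as the independent variable. With $Q=(v')^2/(2\tau)-W(v)$, equation \eqref{ODEtau} becomes
\begin{equation}\label{hodo}
\frac{dx}{dv}=\mp\frac1{\sqrt{2\tau\,(Q+W(v))}},\qquad\frac{dQ}{dv}=-(\mu+H(x))\,v.
\end{equation}
The upper sign corresponds to a decreasing $v$. This system makes sense even if $W$ has jumps, and we first use such a $W$.

{\bf First step.} We define $W$. Choose levels $L_1>\dots>L_n>L_{n+1}=0$ with
\[
\tfrac12(L_j^2-L_{j+1}^2)=h_j,
\]
and let $L_j'=L_{j+1}+\kappa_j\sqrt{2\tau}$. For small $\tau$ we have $L_{j+1}<L_j'<L_j$. Set
\[
W(v)=\begin{cases}
-\tau^{-1/4}(v-L_1)&\text{if }v\ge L_1,\\
\tau^{-2}&\text{if }L_j'<v<L_j,\quad1\le j\le n,\\
w_j&\text{if }L_{j+1}\le v\le L_j',\quad1\le j\le n,\\
w_n&\text{if }v<0.
\end{cases}
\]
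The solution will cross the intervals $(L_j',L_j)$ very quickly, and these produce the steps.

{\bf Second step.} We construct a shooting map that converges to $\mathcal D$. Let $(\mu,x_1^-,x_1^+)$ vary in a small neighborhood of $Z_*$. On $[x_1^-,x_1^+]$ we look for a solution $v=L_1+\tau^{3/4}V$ with $V\ge0$ and $V(x_1^\pm)=0$. Equation \eqref{ODEtau} reads
\[
-V''=1+\tau^{1/4}(\mu+H(x))(L_1+\tau^{3/4}V).
\]
For small $\tau$ this linear Dirichlet problem has a unique solution, which is positive and strictly concave. As $\tau\to0$ it converges to $\frac12(x-x_1^-)(x_1^+-x)$, together with its derivatives in $x$ and in the parameters. In particular,
\begin{equation}\label{amp}
8\tau^{-3/4}(\max v-L_1)\longrightarrow(x_1^+-x_1^-)^2.
\end{equation}

We continue this solution to both sides. To do so we integrate \eqref{hodo} from $v=L_1$ down to $v=0$, with initial values
\[
x=x_1^\pm,\qquad Q=\tfrac12\tau^{1/2}V'(x_1^\pm)^2.
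\]
These values of $Q$ are positive and tend to $0$ in $\mathcal C^1$.

On $(L_j',L_j)$, the right-hand side of the first equation in \eqref{hodo} is $O(\sqrt\tau)$ in $\mathcal C^1$. The flow across this interval therefore converges in $\mathcal C^1$ to
\[
(x,Q)\longmapsto\bigl(x,\ Q+h_j(\mu+H(x))\bigr).
\]
On $[L_{j+1},L_j']$ we write $v=L_j'-\kappa_j\sqrt{2\tau}\,r$, with $0\le r\le1$. Then
\[
\frac{dx}{dr}=\pm\frac{\kappa_j}{\sqrt{Q+w_j}},\qquad\frac{dQ}{dr}=O(\sqrt\tau)\ \text{ in }\mathcal C^1.
\]
The flow across this interval converges in $\mathcal C^1$ to
\[
(x,Q)\longmapsto\bigl(x\pm\kappa_j(Q+w_j)^{-1/2},\ Q\bigr).
\]
These are exactly the two operations in \eqref{chain}. Hence $Q+W$ stays positive for small $\tau$, and the two branches reach $v=0$ at points $b_\pm$. Moreover,
\[
\mathcal D_\tau(\mu,x_1^-,x_1^+):=(b_--a_-,\ b_+-a_+)\longrightarrow\mathcal D
\]
in $\mathcal C^1$ near $Z_*$. By Lemma~\ref{Lpers} and \eqref{amp}, we can fix $\tau$ so that $\mathcal D_\tau$ has a regular curve which, with the functions $\mu$ and $\max v$, draws $\Gamma$.

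{\bf Third step.} We remove the jumps of $W$. We modify $W$ on two intervals of length $\nu$ at the ends of each $(L_j',L_j)$, so that it becomes smooth on $\re$. On each of these intervals we keep it between $\tau^{-2}$ and the value of the old $W$ at the adjacent endpoint $L_j$ or $L_j'$.

At those endpoints $Q+W$ has a positive lower bound, and $Q$ is uniformly Lipschitz in $v$. Thus, for small $\nu$, the quantity $Q+W$ has a positive lower bound on the modified intervals, independent of $\nu$. There the right-hand side of \eqref{hodo} and its derivatives in $(x,Q,\mu)$ are uniformly bounded. The flows across these intervals consequently tend to the identity in $\mathcal C^1$ as $\nu\to0$. By Lemma~\ref{Lpers}, the conclusion of the second step holds for some smooth $W$.

The zeros of $\mathcal D_\tau$ are now classical solutions of \eqref{ODEtau}. They are positive in $(a_-,a_+)$, they vanish at $a_\pm$, and $v'(a_\pm)\ne0$. The function $g=-\tau W'$ vanishes near $0$.

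{\bf Fourth step.} We pass to $\mathcal T$. The solutions cross the level $L_1$ transversally, so $x_1^\pm$ are smooth functions of $(\mu,v(0),v'(0))$. Hence
\[
(\mu,x_1^-,x_1^+)\longmapsto(\mu,v(0),v'(0))
\]
is a diffeomorphism onto its image. At a zero of $\mathcal D_\tau$, differentiation of $v(b_\pm)=0$ shows that the differential of $v(a_\pm)$ is $-v'(a_\pm)$ times that of $b_\pm$. So our curve is a regular curve of $\mathcal T$.

Finally, approximate $g$ in $\mathcal C^1$, on a large compact interval, by polynomials that vanish at $0$. The corresponding shooting maps converge in $\mathcal C^1$, and the solutions converge in $\mathcal C^1(\overline I)$. Positivity is preserved because $v'(a_\pm)\ne0$. Lemma~\ref{Lpers} gives the result.
\end{proof}

\section{Behavior of the solutions in long convex domains}\label{S4}

Let $I$, $H$, $g$ and $Z$ be given by Proposition~\ref{PODE}. We denote the points of $\re^N$ by $(x,y)\in\re\times\re^{N-1}$. Let $B$ be the unit ball of $\re^{N-1}$. Let $\Lambda$ be its first Dirichlet eigenvalue, with eigenfunction $\varphi>0$ normalized by $\int_B\varphi^2=1$. All functions are extended by zero to $R=I\times2B$.

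\subsection{The case in which $f$ is almost linear}

For small $\eps>0$, the set
\[
D_\eps=\{(x,y):x\in I,\ |y|<r_\eps(x)\},\qquad r_\eps=1+\frac{\eps^2H}{2\Lambda},
\]
is convex. Put $C_0=\max_{\overline I}H+2$, and consider on $H_0^1(D_\eps)$ the quadratic form
\[
\mathcal Q_\eps(u)=\int u_x^2+\eps^{-2}\bigl(|\nabla_yu|^2-\Lambda u^2\bigr)+C_0u^2.
\]
The first eigenvalue of the section at $x$ is $\Lambda r_\eps(x)^{-2}$, and
\begin{equation}\label{pot}
\eps^{-2}\Lambda(r_\eps^{-2}-1)=-H+O(\eps^2).
\end{equation}
It follows that, for small $\eps$,
\begin{equation}\label{coerc}
\int u_x^2+u^2\le\mathcal Q_\eps(u),\qquad\int|\nabla_yu|^2-\Lambda u^2\le\eps^2\mathcal Q_\eps(u).
\end{equation}
For an open set $D\subset D_\eps$, let $K_{\eps,D}$ be the inverse of the operator associated with $\mathcal Q_\eps$ on $H^1_0(D)$. We view it as a compact operator on $L^2(R)$. We also define the compact operator $K_0$ by $K_0\psi=v(x)\varphi(y)$, where
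\[
-v''+(C_0-H)v=\int_B\psi(\cdot,y)\varphi(y)\,dy\quad\text{in }I,\qquad v(a_\pm)=0.
\]

\begin{lemma}\label{Lres}
There are smooth, uniformly convex domains $D_\eps'\subset D_\eps$, invariant under the orthogonal maps in $y$, such that $K_\eps:=K_{\eps,D_\eps'}$ converges to $K_0$ in operator norm as $\eps\to0$.
\end{lemma}

\begin{proof}
We first treat $D_\eps$ itself. Since $K_0$ is compact, it suffices to show the following: if $\eps\to0$ along a sequence and $\psi_\eps\rightharpoonup\psi$ in $L^2(R)$, then $u_\eps=K_{\eps,D_\eps}\psi_\eps$ tends to $K_0\psi$ in $L^2(R)$.

By \eqref{coerc}, $\mathcal Q_\eps(u_\eps)$ is bounded and $u_\eps$ is bounded in $H_0^1(R)$. A subsequence converges to some $u$, weakly in $H^1_0(R)$ and strongly in $L^2(R)$. This limit vanishes outside $I\times B$ and satisfies $\int|\nabla_yu|^2\le\Lambda\int u^2$. Hence $u=v\varphi$ with $v\in H_0^1(I)$.

Take $\zeta(x)\varphi(y/r_\eps(x))$, with $\zeta\in\mathcal C_c^\infty(I)$, as a test function. It is an eigenfunction on each section, and its $x$-derivative tends to $\zeta'\varphi$ in $L^2(R)$. Using \eqref{pot}, we obtain in the limit
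\[
\int_Iv'\zeta'+(C_0-H)v\zeta=\int_R\psi\,\zeta\varphi.
\]
Thus $u=K_0\psi$.

Now fix $\eps$. The convex set $D_\eps$ is the increasing union of smooth, uniformly convex domains $D$ with the required symmetry. Along them $K_{\eps,D}\to K_{\eps,D_\eps}$ in norm, by the same compactness argument with test functions in $\mathcal C_c^\infty(D_\eps)$. We choose $D_\eps'$ among them so that the difference has norm at most $\eps$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T1}}]
We proceed in four steps.

{\bf First step.} We choose the nonlinearity. Write $g(r)=\sum_{k\ge1}g_kr^k$, and fix $L>\max_Z\|v\|_\infty$. Let $\tilde g\in\mathcal C_c^\infty(\re)$ satisfy
\[
\tilde g(r)=\sum_{k\ge1}\frac{g_k}{\int_B\varphi^{k+1}}\,r^k\qquad\text{for }|r|\le L\|\varphi\|_\infty.
\]
Then $\tilde g(0)=0$ and
\begin{equation}\label{avg}
\int_B\tilde g(r\varphi)\varphi\,dy=g(r)\qquad\text{for }|r|\le L.
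\end{equation}
We define
\[
\Omega=\{(x,y):(\eps x,y)\in D_\eps'\},\qquad f(r)=r+\frac{\eps^2}\Lambda\tilde g(r),\qquad\lambda=\Lambda+\eps^2\mu.
\]
The domain $\Omega$ is smooth and uniformly convex, and $|f'-1|<\eta$ for small $\eps$. The function $U(x,y)=u(\eps x,y)$ solves \eqref{P} if and only if $(\mu,u)$ is a zero of
\[
\mathcal G_\eps(\mu,u)=u-K_\eps\Bigl[(C_0+\mu)u+\Bigl(1+\frac{\eps^2\mu}\Lambda\Bigr)\tilde g(u)\Bigr],\qquad(\mu,u)\in\re\times L^2(R).
\]
The same formula with $\eps=0$ defines $\mathcal G_0$.

{\bf Second step.} We find a regular curve of $\mathcal G_\eps$. These maps are of class $\mathcal C^1$. Indeed, if $u_k\to u$ in $L^2(R)$, the self-adjoint operators of multiplication by $\tilde g'(u_k)$ converge strongly to multiplication by $\tilde g'(u)$. Composed with the compact operator $K_\eps$, they converge in norm. So the G\^ateaux derivative is continuous. By Lemma~\ref{Lres}, $\mathcal G_\eps\to\mathcal G_0$ and $D\mathcal G_\eps\to D\mathcal G_0$ uniformly on bounded sets.

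By \eqref{avg}, $\mathcal G_0$ vanishes on
\[
Z_0=\{(\mu,v\varphi):(\mu,v)\in Z\}.
\]
At these points the kernel of $D\mathcal G_0$ consists of the pairs $(\dot\mu,\dot v\varphi)$ such that $(\dot\mu,\dot v)$ solves the linearization of \eqref{ODE}. It is isomorphic to the kernel of $D\mathcal T$, so it has dimension one. Since $D\mathcal G_0$ is a Fredholm operator of index one, it is onto. Thus $Z_0$ is a regular curve of $\mathcal G_0$, and Lemma~\ref{Lpers} yields regular curves $Z_\eps$ of $\mathcal G_\eps$ that converge to $Z_0$.

In the next two steps, $\eps\to0$ along a sequence, and $(\mu_\eps,u_\eps)\in Z_\eps$ converges to some $(\mu,v\varphi)\in Z_0$.

{\bf Third step.} We show that $u_\eps>0$ in $D_\eps'$ for small $\eps$. Let $u_\eps^-$ be its negative part. Since $|\tilde g(r)|\le C|r|$, testing the equation with $u_\eps^-$ gives
\[
\mathcal Q_\eps(u_\eps^-)\le C\|u_\eps^-\|_{L^2}^2.
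\]
Suppose that $u_\eps^-\ne0$ along a subsequence. By \eqref{coerc}, the functions $u_\eps^-/\|u_\eps^-\|_{L^2}$ are bounded in $H_0^1(R)$. A further subsequence converges in $L^2(R)$ and almost everywhere to a function of norm one that vanishes outside $I\times B$. We may also assume that $u_\eps\to v\varphi>0$ almost everywhere in $I\times B$. But then that function vanishes almost everywhere, a contradiction. Hence $u_\eps\ge0$, and the strong maximum principle gives $u_\eps>0$.

{\bf Fourth step.} We show that
\begin{equation}\label{sup}
\|u_\eps\|_\infty\longrightarrow\|\varphi\|_\infty\|v\|_\infty.
\end{equation}
By the equation and \eqref{coerc}, $\partial_xu_\eps$ is bounded in $L^2(R)$. For $w\in H_0^1(R)$ we have
\[
\sup_x\|w(x,\cdot)\|_{L^2(2B)}^2\le2\|w\|_{L^2(R)}\|w_x\|_{L^2(R)}.
\]
Therefore $u_\eps(x,\cdot)\to v(x)\varphi$ in $L^2(2B)$, uniformly in $x$.

In particular, the functions $U_\eps(x,y)=u_\eps(\eps x,y)$ have uniformly bounded $L^2$ norms on unit balls. Extended by zero, they satisfy $-\Delta U_\eps\le CU_\eps$ in $\re^N$. Hence they are uniformly bounded, and $|\Delta U_\eps|\le C$ in $\Omega$.

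Let $d$ be the distance to a supporting hyperplane of $\Omega$. Comparison with a multiple of $2d-d^2$ in $\Omega\cap\{d<1\}$ gives $U_\eps\le C\operatorname{dist}(\cdot,\partial\Omega)$. Interior gradient estimates then give $|\nabla U_\eps|\le C$. So the functions $u_\eps(x,\cdot)$ are uniformly Lipschitz in $y$, and their convergence is uniform. This proves \eqref{sup}.

We can now conclude. For small $\eps$, the curve $Z_\eps$ corresponds to a set $\mathcal K\subset\mathcal S$. For fixed $\eps$, elliptic regularity shows that the topologies of $L^2(\Omega)$, $L^\infty(\Omega)$ and $\mathcal C^1(\overline\Omega)$ coincide on the set of solutions. Hence $\mathcal K$ is compact, and it is open in $\mathcal S$ by Lemma~\ref{Lpers}. Finally, $\lambda$ is an increasing affine function of $\mu$. Property ii) therefore follows from \eqref{sup}, Proposition~\ref{PODE} and Remark~\ref{Rpers}.
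\end{proof}

\subsection{The case in which $f$ has two consecutive zeros}

\begin{proof}[{\bf Proof of Theorem~\ref{T2}}]
Fix $\Omega$, $f$ and $\mathcal K$ as in the preceding proof. Let $\mathcal C_0^1(\overline\Omega)$ be the space of $\mathcal C^1$ functions that vanish on $\partial\Omega$. On $\re\times\mathcal C_0^1(\overline\Omega)$ consider
\[
\mathcal G(\lambda,u)=u-\lambda(-\Delta)^{-1}f(u).
\]
Along $\mathcal K$ its differential has index one and, as we have seen, a one-dimensional kernel. So $\mathcal K$ is a regular curve of $\mathcal G$. By Hopf's lemma there are $c,\beta>0$ such that
\begin{equation}\label{hopf}
c\operatorname{dist}(\cdot,\partial\Omega)\le u\le\beta/2
\end{equation}
in a neighborhood of $\mathcal K$.

We choose two smooth functions $\vartheta_1,\vartheta_2:\re\to[0,1]$. The first equals $1$ outside $(\frac12,2)$ and vanishes only at $1$. The second equals $1$ on $(-\infty,\beta/2]$ and vanishes exactly on $[\beta,+\infty)$. For small $\alpha>0$, the function
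\[
f_\alpha(r)=\vartheta_1(r/\alpha)\,\vartheta_2(r)\,f(r)
\]
is smooth and nonnegative on $[0,+\infty)$, and $\alpha$ and $\beta$ are consecutive zeros of it.

Since $f(0)=0$, on $[0,\beta/2]$ both $f_\alpha-f$ and $f_\alpha'-f'$ are bounded independently of $\alpha$. On that interval they vanish outside $[0,2\alpha]$. By \eqref{hopf}, it follows that
\[
f_\alpha(u)-f(u)\to0\quad\text{and}\quad f_\alpha'(u)-f'(u)\to0\qquad\text{in }L^{N+1}(\Omega)
\]
as $\alpha\to0$, uniformly near $\mathcal K$. The operator $(-\Delta)^{-1}$ is bounded from $L^{N+1}(\Omega)$ to $\mathcal C_0^1(\overline\Omega)$. Hence the maps associated with $f_\alpha$ converge to $\mathcal G$ in $\mathcal C^1$ near $\mathcal K$.

Lemma~\ref{Lpers} gives, for small $\alpha$, a regular curve of positive solutions for $f_\alpha$ that draws $\Gamma$. Their norms lie in $(\alpha,\beta)$. This proves the first assertion.

For the remaining ones, let $\Gamma$ consist of the circles of radii $1,\dots,k$ centered at the origin. Each of them yields an isola in $\mathcal S_{\alpha\beta}$. A compact connected component cannot meet the unbounded continuum $\Sigma$. Finally, on each isola the function $\|u\|_\infty-M_0$ takes both signs, because $\eta<1$. So it vanishes at least twice on each of them.
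\end{proof}

\subsection{Open problem. Isolas for a prescribed nonlinearity}

In our construction both $\Omega$ and $f$ depend on $\Gamma$. The domain is very long, and $f$ has a small oscillating part which is essential. Theorems~\ref{T1} and~\ref{T2} therefore exclude, for convex domains and general $f$, a description of $\mathcal S$ like the one valid in a ball, but they say nothing about a nonlinearity fixed in advance. We do not know whether isolas can occur in a convex planar domain when $f$ is convex, or when $f$ is one of the model functions $u^r(1+\sin u)$ of \cite{CMM}. The question in \cite[Section~4.3]{CMM}, on a continuum above the last zero of a superlinear $f$, is of a different nature and is not addressed here.

\end{document}
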